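\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The structure of purely nonlocal Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for a purely nonlocal operator,
built from flows of any order, to be Poisson. For nondegenerate operators of
hydrodynamic type, diagonalizable or not, we prove that every commuting flow
is Hamiltonian, which answers a question of Gibbons, Lorenzoni and Raimondo,
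and we obtain all such operators from submanifolds with flat normal bundle.
We also show that a definite leading coefficient forces the flows to have
order at most three, and we classify the scalar operators.
\end{abstract}

\section*{Introduction}

The Hamiltonian theory of systems of hydrodynamic type,
$u^i_t=v^i_j(u)u^j_x$, $i=1,\dots,n$, rests on two geometric theorems.
Dubrovin and Novikov \cite{DN} showed that nondegenerate local Hamiltonian
operators of hydrodynamic type correspond to flat metrics. Ferapontov
\cite{F} added a nonlocal tail and showed that the resulting operators
correspond to submanifolds with flat normal bundle.

Gibbons, Lorenzoni and Raimondo \cite{GLR} studied the operators which
consist of a tail alone:
\begin{equation}\label{hyd}
P^{ij}=c^{\alpha\beta}\,(W_\alpha)^i_k u^k_x\;D^{-1}\,(W_\beta)^j_l u^l_x,
\qquad D=\frac{d}{dx}.
\end{equation}
Here $c^{\alpha\beta}$ is a constant symmetric matrix and $D^{-1}$ has
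kernel $\frac12\operatorname{sgn}(x-y)$. They proved that \eqref{hyd} is
Poisson if the flows $u_{t^\alpha}=W_\alpha u_x$ commute and
\begin{equation}\label{zc}
c^{\alpha\beta}\big((W_\alpha)^i_k(W_\beta)^j_l-(W_\alpha)^i_l(W_\beta)^j_k\big)=0,
\end{equation}
and stated the converse for invertible affinors with simple spectrum. For
semi-Hamiltonian systems \cite{T} they related \eqref{zc} to quadratic
expansions of the diagonal metrics, and showed that conserved densities
generate symmetries. They left open whether every symmetry is obtained in
this way.

Special classes were known before. The operator $u_xD^{-1}u_x$ is due to
Sokolov \cite{So}, and the operators associated with flat metrics and the
associativity equations to Mokhov \cite{Mo}. Pavlov \cite{P} showed that
diagonal operators with $n$ terms are inverse to local symplectic
operators, found the Hamiltonians of the commuting flows in that case, and
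briefly discussed an extension related to flat normal bundles. For weakly
nonlocal brackets of arbitrary order, Maltsev proved that the flows of the
tail must commute and preserve the bracket \cite{Ma,MN}, and there are
algorithms which test the Jacobi identity for a given operator \cite{CLV}.
Non-diagonalizable integrable systems have recently been studied through
$F$-manifolds \cite{LPG} and Frobenius algebras of operator fields
\cite{BKM}.

The purpose of this paper is to describe the Poisson operators
\begin{equation}\label{gen}
P^{ij}=c^{\alpha\beta}\,S^i_\alpha\,D^{-1}\,S^j_\beta,\qquad
S_\alpha=S_\alpha(x,u,u_x,u_{xx},\dots),\quad \alpha=1,\dots,N,
\end{equation}
with no assumption on the spectrum or the order of the flows $S_\alpha$.
We call $Q^{ij}=c^{\alpha\beta}S^i_\alpha S^j_\beta$ the \emph{leading
coefficient}, and say that $P$ is \emph{nondegenerate} if
$\det Q\not\equiv0$. Theorem \ref{tjac} gives the exact conditions for the
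Jacobi identity. For nondegenerate operators \eqref{hyd} they force a
Frobenius algebra on each tangent space. We deduce that every commuting
flow is Hamiltonian (Theorem \ref{tham}). For semi-Hamiltonian systems we
settle the question of \cite{GLR} in the degenerate case too (Theorem
\ref{tdeg}). We then prove the counterpart of Ferapontov's theorem: all
nondegenerate operators \eqref{hyd} come from one geometric construction
(Theorem \ref{tgeo}).

Outside hydrodynamic type there is a strong restriction. If $Q$ is
definite, the flows have order at most three (Theorem \ref{tord}). For
$n=1$, every Poisson operator \eqref{gen} is contact equivalent to one of
the form \eqref{hyd}, except for an explicit third order family with
$N\le4$ (Theorem \ref{tsc}). Examples show that both bounds are attained,
and that the order is unbounded for indefinite $Q$. All the results are
local.

\section{The Jacobi identity}

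We write $u_k=D^ku$. The $S_\alpha$ are real analytic on a connected open
subset of a jet space, and $m$ is their highest order. After removing
redundant terms we may assume that they are linearly independent over
$\mathbb R$ and that $c^{\alpha\beta}$ is invertible. The inverse matrix is
a scalar product $(\,,)$ on $V=\mathbb R^N$, which we use to raise and
lower Greek indices.

As in \cite{GLR}, $P$ is \emph{Poisson} if its bracket satisfies the Jacobi
identity on linear functionals $\int f\cdot u\,dx$. Here $u(x)$ is any
smooth function on an interval whose jets lie in the given domain, and
$f(x)$ is smooth with compact support in that interval.

Let $\ell_\alpha=\sum_k(\de S_\alpha/\de u_k)D^k$ be the linearization of
$S_\alpha$. The Leibniz rule gives
\begin{equation}\label{defL}
\ell_\alpha Pf=(\ell_\alpha S_\beta)\,D^{-1}(f\cdot S^\beta)+L_\alpha f,
\end{equation}
where $L_\alpha$ is the differential part of $\ell_\alpha P$. It vanishes if
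$m=0$, and otherwise
\begin{equation}\label{lead}
L_\alpha=A_\alpha Q\,D^{m-1}+\text{lower order terms},\qquad
A_\alpha=\frac{\de S_\alpha}{\de u_m}.
\end{equation}
If $L_\alpha$ is self-adjoint, there is a unique bidifferential expression
$\omega_\alpha$ such that
$$f_3\cdot L_\alpha f_2-f_2\cdot L_\alpha f_3=D\,\omega_\alpha(f_2,f_3).$$

\begin{thm}\label{tjac}
The operator \eqref{gen} is Poisson if and only if
\begin{itemize}
\item[(a)] the flows $u_{t^\alpha}=S_\alpha$ commute;
\item[(b)] every $L_\alpha$ is self-adjoint;
\item[(c)] $\sum_{\rm cyc}\int(f_1\cdot S^\alpha)\,\omega_\alpha(f_2,f_3)\,dx=0$
for all $f_1,f_2,f_3$.
\end{itemize}
\end{thm}

\pf
Put $F_i=\int f_i\cdot u\,dx$ and $\zeta_i^\alpha=D^{-1}(f_i\cdot S^\alpha)$.
Since $D^{-1}$ is skew, the variation of
$\{F_2,F_3\}=\int(f_2\cdot S_\alpha)\zeta^\alpha_3dx$ in a direction $X$ is
$$\int\big(\zeta_3^\alpha\,f_2\cdot\ell_\alpha X
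-\zeta_2^\alpha\,f_3\cdot\ell_\alpha X\big)\,dx.$$
Take $X=Pf_1$, use \eqref{defL} and sum cyclically. The left hand side of
the Jacobi identity becomes
\begin{equation}\label{J}
J=\sum_{\rm cyc}\int\Big[\zeta_2^\alpha\zeta_3^\beta\,f_1\cdot C_{\alpha\beta}
+\zeta_1^\alpha\big(f_3\cdot L_\alpha f_2-f_2\cdot L_\alpha f_3\big)\Big]dx,
\end{equation}
where $C_{\alpha\beta}=\ell_\alpha S_\beta-\ell_\beta S_\alpha$ is the
commutator of two flows. If (a) and (b) hold, integration by parts shows
that $-J$ is the expression in (c). It remains to deduce (a) and (b) from
$J=0$.

To the right of the support of $f_i$ the function $\zeta_i^\alpha$ equals
$\frac12\int f_i\cdot S^\alpha dx$, and to the left it takes the opposite
value. Concentrate $f_1,f_2,f_3$ near points $x_1<x_2<x_3$. The terms with
$L_\alpha$ vanish, and in the limit
$$R_{123}-R_{231}+R_{312}=0,\qquad
R_{ijk}=\big(\xi_i\cdot C_{\alpha\beta}(z_i)\big)
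\big(\xi_j\cdot S^\alpha(z_j)\big)\big(\xi_k\cdot S^\beta(z_k)\big),$$
where $z_i$ is the jet of $u$ at $x_i$ and the covectors $\xi_i$ are
arbitrary. The triples $(z_1,z_2,z_3)$ so obtained contain an open set. By
analyticity the relation holds for all triples, so we may permute the
labels and get $R_{231}-R_{312}+R_{123}=0$. Adding, we find $R_{123}=0$.
The independence of the $S^\alpha$ gives $C_{\alpha\beta}=0$.

Now let the support of $f_1$ lie to the left of those of $f_2$ and $f_3$.
Then
$$2J=\int f_1\cdot S^\alpha dx\;
\int\big(f_3\cdot L_\alpha f_2-f_2\cdot L_\alpha f_3\big)dx.$$
Vary $f_1$, and vary $u$ near its support. The first factor then runs
through a spanning set of $V$, while the second does not change. This
gives (b).
\epf

Given (a), condition (b) says that the flows preserve $P$. Thus (a) and (b)
are Maltsev's necessary conditions. They are not sufficient, as we shall
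see in Section \ref{sex}. For $m\le1$, however, $\omega_\alpha=0$, and (c)
holds trivially.

\begin{cor}\label{chyd}
The operator \eqref{hyd} is Poisson if and only if the flows
$u_{t^\alpha}=W_\alpha u_x$ commute and the matrices $W_\alpha Q(p)$ are
symmetric for every vector $p$, where $Q(p)=W_\beta p\otimes W^\beta p$.
\end{cor}

Condition \eqref{zc} is therefore not necessary in general. For instance,
$u^i_xD^{-1}u^j_x$ is Poisson and violates it when $n\ge2$.

\begin{rmk}
The meaning of $D^{-1}$ matters. In the formal calculus of \cite{DSK},
Dorfman's operator $D^{-1}u_xD^{-1}u_xD^{-1}$ is Poisson, although its
flows $1,u,u^2$ do not commute. Throughout this paper we use the kernel
$\frac12\operatorname{sgn}(x-y)$, as in \cite{GLR,MN}.
\end{rmk}

\section{Frobenius algebras and Hamiltonian flows}\label{sham}

Let \eqref{hyd} be a nondegenerate Poisson operator. We work on a ball $M$
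in the space of the $u^i$, at each point of which $Q(p)$ is invertible for
some $p$. Write $T=T_uM$, put $W(k)=k^\alpha W_\alpha$ for $k\in V$, and let
$\cA=W(V)$. A vector $p$ is \emph{cyclic} if $\cA p=T$.

In \cite[Theorem 1]{GLR}, Poisson operators are constructed from an
associative product and an invariant metric. The following converse holds
without semisimplicity.

\begin{prop}\label{pfrob}
The space $\cA$ is an $n$-dimensional commutative algebra with unit, equal
to its own centralizer. If $Q(e)$ is invertible, then
\begin{equation}\label{key}
W_\alpha ae\otimes W^\alpha be=ab\,Q(e),\qquad a,b\in\cA.
\end{equation}
In particular \eqref{zc} holds. The product $ae\circ be=abe$ and the metric
$g=Q(e)^{-1}$ make $T$ a Frobenius algebra, and the vectors
$X_\alpha=W_\alpha e$ satisfy
$$W_\alpha=X_\alpha\circ{},\qquad g^{ij}=c^{\alpha\beta}X^i_\alpha X^j_\beta.$$
\end{prop}

\pf
The affinors of commuting flows commute, as one sees from the coefficient
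of $u_{xx}$. So $\cA$ lies in its centralizer $\cA'$. The image of $Q(e)$
lies in $\cA e$, hence $e$ is cyclic. An element of $\cA'$ which kills $e$
kills $\cA e=T$. Thus evaluation at $e$ is injective on $\cA'$ and maps
$\cA$ onto $T$, which proves the first statement. The left hand side of
\eqref{key} is the matrix $aQ(e)b^T$, and $Q(e)b^T=bQ(e)$ by Corollary
\ref{chyd}. This last relation is also the invariance of $g$. The remaining
formulas follow from the definitions.
\epf

For a covector $\xi$ and a vector $p$, define $\Theta(\xi,p)\in V$ by
$\Theta(\xi,p)^\alpha=\xi(W^\alpha p)$. By \eqref{key},
\begin{equation}\label{theta}
W\big(\Theta(\xi,ae)\big)be=ab\,Q(e)\xi,\qquad
\big(\Theta(\xi,ae),\Theta(\eta,be)\big)=\xi\big(ab\,Q(e)\eta\big).
\end{equation}
Let $\cN_u\subset V$ be the kernel of $k\mapsto W(k)$, and let
$E_u=\cN_u^\perp$. Then $\dim E_u=n$, and $\Theta$ takes values in $E_u$.
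Formulas \eqref{theta} have three consequences.
\begin{itemize}
\item[(i)] The scalar product is nondegenerate on $E_u$, so
$V=E_u\oplus\cN_u$. We denote the projections by $\pi$ and $\pi^\perp$.
\item[(ii)] The $\cA$-linear maps $T\to\cA$ are exactly the maps
$p\mapsto W(\Theta(\xi,p))$. Indeed, these are $\cA$-linear, and both
spaces have dimension $n$.
\item[(iii)] $(\Theta(\xi,p),\Theta(\eta,q))$ is symmetric in $p$ and $q$.
\end{itemize}

In this section a \emph{symmetry} is an affinor $w(u)$ whose flow
$u_t=wu_x$ commutes with all flows of the tail. By Proposition \ref{pfrob}
it lies in $\cA$, so $w=W(k)$ for some map $k:M\to V$.

\begin{lemma}\label{lsym}
For a map $k:M\to V$ the following are equivalent: $W(k)$ is a symmetry;
$W\circ dk$ is $\cA$-linear; $\pi\,dk=\Theta(\xi,\cdot)$ for some $1$-form
$\xi$. Moreover, the flows of any two symmetries commute.
\end{lemma}

\pf
Let $w'$ be a symmetry, $X'=w'u_x$, and $X=k^\alpha(u)S_\alpha$. Since $X'$
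commutes with each $S_\alpha$, only the derivatives of $k$ contribute to
the commutator:
$$\ell_XX'-\ell_{X'}X=\big[W(dk(w'p))-w'\,W(dk(p))\big]p,\qquad p=u_x.$$
The bracket lies in $\cA$, and cyclic vectors are dense. Hence the
commutator vanishes if and only if the bracket does. Taking $w'=W_\beta$
gives the first equivalence, and (ii) gives the second. Taking $w'$
arbitrary then gives the last assertion.
\epf

Suppose that $H(u)$ is a conserved density of the flows of the tail, with
$\de_{t^\alpha}H=DK_\alpha$. Equivalently,
\begin{equation}\label{flux}
dK=\Theta(dH,\cdot).
\end{equation}
We call $K:M\to V$ a \emph{flux map}. Applying $P$ to $dH$ gives the
\emph{Hamiltonian flow} $u_t=W(K)u_x$. As in \cite{GLR}, the fluxes are
defined up to additive constants, which add flows of the tail.

\begin{thm}\label{tham}
For a nondegenerate Poisson operator \eqref{hyd}, a flow $u_t=w(u)u_x$ is
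Hamiltonian if and only if it commutes with the flows of the tail. All
these flows commute with each other, and the Hamiltonian density of each is
conserved by all.
\end{thm}

\pf
Hamiltonian flows are symmetries by Lemma \ref{lsym}. For the converse, let
$\nabla=\pi^\perp d$ be the induced connection on the bundle $\cN$. For
$V$-valued $1$-forms write
$(\phi\wedge\psi)(p,q)=(\phi(p),\psi(q))-(\phi(q),\psi(p))$. Let
$k:M\to V$, and let $y$ be a section of $\cN$. Differentiating the identity
$(y,dk)=(y,\pi^\perp dk)$ gives
$$\big(y,\,d^\nabla(\pi^\perp dk)\big)=(\pi\,dy\wedge\pi\,dk).$$
Suppose that $W(k)$ is a symmetry. Since $W(y)=0$ is one too, Lemma
\ref{lsym} and (iii) show that the right hand side vanishes. Therefore
\begin{equation}\label{closed}
d^\nabla(\pi^\perp dk)=0.
\end{equation}
Applied to sections $k$ of $\cN$, this says that $\nabla$ is flat.

Now let $w=W(k)$ be the given symmetry. By flatness and \eqref{closed},
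$\pi^\perp dk=\nabla y$ for a section $y$ of $\cN$, whose value at one
point can be prescribed. The map $K=k-y$ satisfies $W(K)=w$ and
$\pi^\perp dK=0$. By Lemma \ref{lsym}, $dK=\Theta(\xi,\cdot)$ for some
$\xi$.

Let $w'$ be any symmetry, and construct $K'$ from it in the same way. Then
$\xi(w'p)=(K',dK(p))$, so by (iii)
$$d(\xi\circ w')=(dK'\wedge dK)=0.$$
The identity affinor is a symmetry, so $\xi$ itself is closed. Thus
$\xi=dH$, which is \eqref{flux}. The closedness of $dH\circ w'$ means that
$H$ is conserved by the flow of $w'$.
\epf

\begin{rmk}
The proof uses only the commutativity of the flows, condition \eqref{zc}
and nondegeneracy. It applies to smooth coefficients. It also applies to
infinite tails in the following sense: $V$ is a Banach space with a
continuous scalar product having zero radical, the entries $W^i_j$ are
smooth maps $M\to V$, and $W(k)^i_j=(W^i_j,k)$.
\end{rmk}

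\section{Semi-Hamiltonian systems and degenerate operators}

Let $u^i_t=v^i(u)u^i_x$ be an analytic semi-Hamiltonian system with
distinct velocities, defined on a coordinate box. In this section Latin
indices are not summed. Put $\Gamma_{ij}=\de_jv^i/(v^j-v^i)$. The
symmetries and the conserved densities of the system are the solutions of
\begin{equation}\label{tsarev}
\de_jw^i=\Gamma_{ij}(w^j-w^i),\qquad
\de_i\de_jH=\Gamma_{ij}\de_iH+\Gamma_{ji}\de_jH,\qquad i\ne j.
\end{equation}
By \cite{T}, near any point $u_0$ one may prescribe each $w^i$ arbitrarily
on the $i$-th coordinate line through $u_0$, and these data determine $w$.
The same holds for the derivatives $\de_iH$.

Suppose that the tail consists of symmetries of the system. Their
velocities form vectors $W^i(u)\in V$, and condition \eqref{zc} reads
\begin{equation}\label{orth}
(W^i,W^j)=0,\qquad i\neq j.
\end{equation}
This is the setting of the question in \cite[Section 2]{GLR}. Here
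$Q^{ii}=g^{ii}(u^i_x)^2$ with $g^{ii}=(W^i,W^i)$, so Theorem \ref{tham}
gives a positive answer wherever all $g^{ii}$ are nonzero. To include the
other cases, set
$$\kappa_i(s,t)=\big(W^i|_{u^i=s},\,W^i|_{u^i=t}\big),$$
where the remaining coordinates are the same in both arguments and act as
parameters.

\begin{thm}\label{tdeg}
Assume \eqref{orth}. If no $\kappa_i$ vanishes identically, then near each
point outside a proper analytic subset every symmetry of the system is
Hamiltonian. If some $\kappa_i$ vanishes identically, then near every point
there are symmetries which are not Hamiltonian.
\end{thm}

\pf
By \eqref{tsarev}, each conserved density $H$ has a flux map, given by
$\de_iK=W^i\de_iH$ with $K(u_0)$ arbitrary. By \eqref{tsarev} and
\eqref{orth}, $w^i=(W^i,K)$ is a symmetry, as observed in \cite{GLR}. Take
$u_0$ as the origin. On the $i$-th axis we have
\begin{equation}\label{volt}
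w^i(s)-\big(W^i(s),K(u_0)\big)=\int_0^s\kappa_i(s,t)\,\de_iH(t)\,dt.
\end{equation}
If $\kappa_i\equiv0$, this confines $w^i(s)$ to a finite-dimensional space,
which proves the second statement.

Otherwise write $\kappa_i=(s-t)^{d_i}\rho_i$ with $\rho_i(s,s)\not\equiv0$,
and choose $u_0$ where no $\rho_i(s,s)$ vanishes. Then
$(\de_i^kW^i,\de_i^lW^i)$ is identically zero for $k+l<d_i$, and is nonzero
at $u_0$ for $k+l=d_i$. We claim that
$$(\de_i^kW^i,\de_j^lW^j)=0,\qquad i\ne j,\quad k\le d_i,\quad l\le d_j.$$
We use induction on $k+l$, starting from \eqref{orth}. We may suppose that
$k\ge1$. By the inductive hypothesis the product equals
$-(\de_i^{k-1}W^i,\de_i\de_j^lW^j)$. By \eqref{tsarev}, the vector
$\de_i\de_j^lW^j$ is a combination of $W^i,W^j,\de_jW^j,\dots,\de_j^lW^j$.
The first of these is orthogonal to $\de_i^{k-1}W^i$ because $k-1<d_i$, and
the others are so by induction. The claim follows.

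The Gram matrix of the vectors $\de_i^kW^i(u_0)$, $0\le k\le d_i$, is thus
block diagonal, with invertible anti-triangular blocks. Hence these vectors
are independent. Given a symmetry $w$, we can therefore choose $K(u_0)$ so
that, for every $i$, the left hand side $r_i(s)$ of \eqref{volt} is
$O(s^{d_i+1})$. Equation \eqref{volt} is then equivalent to its derivative
of order $d_i+1$:
$$r_i^{(d_i+1)}(s)=d_i!\,\rho_i(s,s)\,\de_iH(s)
+\int_0^s\de_s^{d_i+1}\kappa_i(s,t)\,\de_iH(t)\,dt.$$
This is a Volterra equation of the second kind, and it determines $\de_iH$
on the $i$-th axis. The conserved density with these data generates a
symmetry with the same data as $w$. By uniqueness it generates $w$.
\epf

\section{Submanifolds with flat normal bundle}

We now construct all nondegenerate Poisson operators \eqref{hyd}. Let
$K:M\to V$ be an immersion whose induced metric $g$ is nondegenerate. For
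$k\in V$, let $k^\top\in TM$ be its tangential part. A \emph{Combescure
transform} of $K$ is a map $Y:M\to V$ with $dY=dK\circ B$, where the
affinor $B$ is self-adjoint with respect to $g$; see \cite{DT}.

We call Combescure transforms $Y_0,Y_1,\dots,Y_n$ a \emph{complete family}
if their affinors $B_0,\dots,B_n$ commute and the vectors $B_1e,\dots,B_ne$
are everywhere independent, where $e=Y_0^\top$. Given such a family, define
the affinors $W(k)$ by
\begin{equation}\label{constr}
W(k)\in\operatorname{span}(B_1,\dots,B_n),\qquad W(k)\,e=k^\top,\qquad k\in V.
\end{equation}

\begin{thm}\label{tgeo}
For every immersion with a complete family of Combescure transforms,
\eqref{constr} defines a nondegenerate Poisson operator \eqref{hyd}. The
normal bundle of the immersion is flat, and its metric has the quadratic
expansion $g^{-1}=Q(e)$. Conversely, every Poisson operator \eqref{hyd}
arises in this way near each point at which some $Q(p)$ is invertible.
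\end{thm}

\pf
1. As in Proposition \ref{pfrob}, the span of $B_1,\dots,B_n$ equals its
centralizer. It is therefore a commutative algebra of self-adjoint
affinors. From \eqref{constr} we get $Q(e)=g^{-1}$. For $a$ in this algebra
the matrix $W_\alpha Q(ae)=W_\alpha a^2g^{-1}$ is symmetric. By Corollary
\ref{chyd} it remains to show that the flows commute.

The $1$-forms $(Y_0,dY_r)=g(e,B_r\,\cdot)$ are closed, because
$g(B_0p,B_rq)$ is symmetric in $p,q$. For $r=1,\dots,n$ they are
independent, so they are the differentials of local coordinates $H_r$. Fix
$k,l\in V$, and let $u_t=W(k)u_x$ and $u_s=W(l)u_x$. Then
$$\de_tH_r=g(e,B_rW(k)u_x)=g(k^\top,B_ru_x)=D(k,Y_r),$$
and consequently
$$\de_s\de_tH_r=D\,g(k^\top,B_rW(l)u_x)=D\,g\big(e,B_rW(k)W(l)u_x\big).$$
This is symmetric in $k$ and $l$, so the flows commute. The normal bundle
is the bundle $\cN$, which is flat by the proof of Theorem \ref{tham}.

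2. For the converse we first produce enough flux maps, by running Tsarev's
hodograph method backwards. Fix $u_0$ and a cyclic vector $p_0$ at $u_0$.
The flows of the tail commute. Hence the Cauchy--Kovalevskaya theorem,
applied to one time after another, gives a common local solution $U(x,t)$,
$t\in V$, with $U(x,0)=u_0+xp_0$. The map $t\mapsto U(0,t)$ is a submersion
at $0$. Let $k:M\to V$ be a local section of it with $k(u_0)=0$.
Differentiating $U(0,k(u))=u$, we get
$$W(dk(q))\,p(u)=q,\qquad p(u)=U_x(0,k(u)).$$
Thus $W\circ dk$ is the inverse of $a\mapsto ap(u)$, and so it is
$\cA$-linear. By Lemma \ref{lsym}, $W(k)$ is a symmetry. The proof of
Theorem \ref{tham} gives a flux map $K=k-y$ with $y(u_0)=0$. Since
$W(y)=0$, we have $W\circ dy=0$ at $u_0$. As $p_0$ varies, every
$\cA$-linear isomorphism $T_{u_0}M\to\cA$ therefore occurs as $W\circ dK$.

3. Fix one such $K$. Near $u_0$ it is an immersion with tangent spaces
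$E_u$, so the induced metric is nondegenerate by (i). By \eqref{theta} and
\eqref{flux}, the elements of $\cA$ are self-adjoint for this metric. Any
other flux map $Y$ satisfies $dY=dK\circ B$ with
$B=(W\circ dK)^{-1}(W\circ dY)$. This affinor is $\cA$-linear, so it
belongs to $\cA$. By step 2 we can choose flux maps $Y_1,\dots,Y_n$ whose
affinors form a basis of $\cA$ near $u_0$. By Theorem \ref{tham} there is a
flux map $Y_0$ with $W(Y_0)=I$.

For every $k$ we have $W(k)=W(dK(k^\top))$. In particular $e=Y_0^\top$
satisfies $W(dK(e))=I$, so $e$ is cyclic. By $\cA$-linearity,
$W(dK(W(k)e))=W(k)$. Hence $W(k)e=k^\top$, which is \eqref{constr}.
\epf

The existence of $n$ independent conservation laws, which follows from step
2, is proved for analytic Frobenius algebras of mutual symmetries in
\cite{BKM}.

\begin{rmk}
The number of terms exceeds $n$ by the codimension of the submanifold. For
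$N=n$ we have $Y_r=\operatorname{grad}\Phi_r$, so the operators are
described by $n+1$ functions with commuting Hessians. Taking
$\Phi_r=\de F/\de u^r$ for a solution $F$ of the associativity equations,
with $Y_0$ its constant unit, gives Mokhov's operators \cite{Mo}.

In the diagonal case the induced metric is
$\sum_i g^{ii}(\de_iH)^2(du^i)^2$, with $g^{ii}=(W^i,W^i)$. Its coordinate
net is the mirrored net of \cite{P}. If $\de_iH=1/g^{ii}$, we recover the
embedding suggested for Egorov metrics in \cite[Remark 2]{GLR}.
\end{rmk}

\section{The order of the flows}

We return to the general operator \eqref{gen} and the matrices $A_\alpha$
of \eqref{lead}.

\begin{lemma}\label{lwt}
Suppose that the flows commute and $m\ge2$. Then the $A_\alpha$ commute.
Near a generic point each joint eigenvalue has the form
$a_\alpha=\varphi\,v_\alpha$, where $\varphi$ is a function and
$(v_\alpha)$ is a nonzero constant vector, both possibly complex.
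\end{lemma}

\pf
Linearizing $\ell_\alpha S_\beta=\ell_\beta S_\alpha$ shows that
$[\ell_\alpha,\ell_\beta]$ has order at most $m$, which is less than
$2m-1$. Put $A'_\alpha=\de S_\alpha/\de u_{m-1}$. The two highest
coefficients give $[A_\alpha,A_\beta]=0$ and
\begin{equation}\label{sub}
m\big(A_\alpha\,DA_\beta-A_\beta\,DA_\alpha\big)
+[A_\alpha,A'_\beta]+[A'_\alpha,A_\beta]=0.
\end{equation}
Near a generic point write $A_\beta=\sum_ra^r_\beta\pi_r+Z_\beta$, where
the $\pi_r$ project onto the joint generalized eigenspaces and $Z_\beta$ is
nilpotent. Each of $\pi_r$, $Z_\beta$ stays in a fixed conjugacy class, so
its derivative is its commutator with some matrix. Each also commutes with
$\pi_sA_\alpha$. Therefore
$$\tr(\pi_sA_\alpha\,DA_\beta)=(\operatorname{rank}\pi_s)\,a^s_\alpha\,Da^s_\beta.$$
Multiply \eqref{sub} by $\pi_s$ and take the trace. The commutators drop
out, leaving $a^s_\alpha Da^s_\beta=a^s_\beta Da^s_\alpha$. So the ratios of
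the $a^s_\alpha$ are constant.
\epf

\begin{thm}\label{tord}
Let \eqref{gen} be a nondegenerate Poisson operator. If $m\ge4$, all the
matrices $A_\alpha$ are nilpotent. If $Q$ is definite at some point, then
$m\le3$.
\end{thm}

\pf
Let $m\geq4$. Condition (b) gives
\begin{equation}\label{par}
(A_\alpha Q)^T=(-1)^{m-1}A_\alpha Q.
\end{equation}
Replace each derivative acting on $f_i$ by a factor $\lambda_i$. The
principal symbol of $\omega_\alpha(f_2,f_3)$ is then
$(f_3\cdot A_\alpha Qf_2)\,\sigma(\lambda_2,\lambda_3)$, where
$$\sigma(\lambda,\mu)=\frac{\lambda^{m-1}-(-\mu)^{m-1}}{\lambda+\mu}
=\sum_{k=0}^{m-2}\lambda^k(-\mu)^{m-2-k}.$$
Integrate by parts in (c) until no derivative acts on $f_1$. The integrand
must then vanish, and its terms of highest order give
$$\sum_{\rm cyc}(f_1\cdot S^\alpha)(f_3\cdot A_\alpha Qf_2)\,
\sigma(\lambda_2,\lambda_3)=0\qquad\text{for }\lambda_1+\lambda_2+\lambda_3=0.$$
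Evaluate this at $(0,1,-1)$ and its two cyclic permutations. We obtain
three linear equations for the three coefficients. Their matrix has
diagonal entries $m-1$, and all other entries equal to $(-1)^m$. It is
invertible because $m-1>2$. Hence
\begin{equation}\label{T0}
S^{\alpha i}A_\alpha Q=0,\qquad i=1,\dots,n.
\end{equation}
We may cancel $Q$. By Lemma \ref{lwt}, each joint eigenvalue then satisfies
$\varphi\,v_\alpha S^\alpha=0$. The $S^\alpha$ are independent, so
$\varphi=0$ and the $A_\alpha$ are nilpotent.

If $Q$ is definite on an open set, then by \eqref{par} each $A_\alpha$ is
symmetric or skew there with respect to the definite form $Q^{-1}$. Being
nilpotent, it vanishes. This contradicts the definition of $m$.
\epf

\section{Scalar operators}

For $n=1$ we can give a complete list, with no hypothesis on $Q$. A contact
transformation, with $d\tilde u-\tilde u_1d\tilde x=\rho\,(du-u_1dx)$,
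sends a flow $S$ to $\tilde S=\rho S$ and preserves commutators. Let
$j=D\tilde x$, so that $\tilde D^{-1}=D^{-1}j$. The usual transformation
rule for Hamiltonian operators gives
$$\tilde P=\rho\,P\,\rho j=\tilde S_\alpha\tilde D^{-1}\tilde S^\alpha.$$

Condition (b) is preserved as well. Indeed, the preservation of commutators
shows that $\tilde\ell_\alpha-\rho\ell_\alpha\rho^{-1}$ has order at most
one. Hence $j\tilde L_\alpha$ differs from $(\rho j)L_\alpha(\rho j)$ by a
function, and $\tilde L_\alpha$ is self-adjoint with respect to
$d\tilde x=j\,dx$.

\begin{lemma}\label{lcont}
Near a generic point, linearly independent commuting scalar flows of order
at most one can be brought by a contact transformation to the form
$1,\,x,\,s_3(x),\,s_4(x),\dots$
\end{lemma}

\pf
Apply the Darboux theorem to the contact form $(du-u_1dx)/S_1$. This makes
$S_1=1$. The other flows are then independent of $u$, and they commute if
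and only if $dS_\alpha\wedge dS_\beta=0$ on the $(x,u_1)$-plane. So they
are all functions of $S_2$, which is not constant. Choose an area
preserving change of $(x,u_1)$ with $\tilde x=S_2$. It lifts to a contact
transformation with $\rho=1$.
\epf

\begin{thm}\label{tsc}
Let $n=1$. Near a generic point every Poisson operator \eqref{gen} is
contact equivalent to one of the following.
\begin{itemize}
\item[I.] An operator \eqref{hyd}, with arbitrary functions $W_\alpha(u)$.
\item[II.] An operator with $N\le4$, in which $S_2,\dots,S_N$ are the first
$N-1$ of the functions $1,x,s(x)$, where $s''\ne0$, and $S_1=F$ is defined
by
\begin{equation}\label{exc}
\int^F\frac{dz}{|Q(x,z)|^{3/2}}=D\frac{\de b}{\de u_2}-\frac{\de b}{\de u_1}.
\end{equation}
Here $Q(x,z)$ is $c^{\alpha\beta}S_\alpha S_\beta$ with $S_1$ replaced by
$z$. The function $b$ satisfies $\de^2b/\de u_2^2\neq0$ and has the
following form, with $\mu$ constant:
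$$\begin{array}{c|c|c|c}
N=1&N=2&N=3&N=4\\ \hline
b(x,u,u_1,u_2)&b(x,u_1,u_2)&b(x,u_2)&\mu\,u_2^2/s''(x)+\gamma(x)u_2
\end{array}$$
\end{itemize}
Conversely, all these operators are Poisson, for every invertible symmetric
matrix $c^{\alpha\beta}$.
\end{thm}

\pf
If $m\le1$, conditions (b) and (c) hold trivially. Apply Lemma \ref{lcont}
and then exchange $x$ and $u$. This turns $s(x)$ into $-s(u)u_x$ and gives
case I. Conversely, any two flows of this form commute.

Let $m\ge2$. By Lemma \ref{lwt}, $A_\alpha=\varphi v_\alpha$ with
$\varphi\ne0$. Then $\de Q/\de u_m=2\varphi\,v_\alpha S^\alpha\not\equiv0$,
so $Q\not\equiv0$. Theorem \ref{tord} gives $m\le3$. A scalar operator of
order one is never self-adjoint, so by (b) no combination of the flows has
order two. Thus $m=3$. In a suitable basis $S_1=F$ has order three and the
other flows have order at most one. The $L_\alpha$ have order at most two,
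so each $\omega_\alpha(f_2,f_3)$ is a multiple of $f_3Df_2-f_2Df_3$. The
integrands in (c) then sum to zero, and only (a) and (b) remain.

By Lemma \ref{lcont} we may take $S_2,\dots,S_N$ to be $1,x,s(x),\dots$
Condition (a) says that these functions solve $\ell_Fy=0$. Along any given
$u(x)$ this is a linear equation of order three, so $N\le4$.

In the rest of the proof a subscript $k$ on $F$, $G$ or $b$ means
$\de/\de u_k$. From $P=QD^{-1}-\frac12(DQ)D^{-2}+\dots$ we get
$$L_1=F_3Q\,D^2+\big(\tfrac52F_3\,DQ+F_2Q\big)D+\dots,$$
and the other $L_\alpha$ vanish. So (b) is the single equation
$D(F_3Q)=\frac52F_3DQ+F_2Q$. Let $G$ be the left hand side of \eqref{exc}.
Since $G_k=|Q|^{-3/2}F_k$, conditions (b) and (a) become
\begin{equation}\label{G}
DG_3=G_2,\qquad \ell_GS_\alpha=0,\quad\alpha=2,\dots,N.
\end{equation}

Every function $Db_2-b_1$ with $b=b(x,u,u_1,u_2)$ solves the first
equation. Conversely, the coefficient of $u_4$ in that equation gives
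$G_{33}=0$, so $G_3=b_{22}$ for some such $b$. The difference
$G-(Db_2-b_1)$ is a solution independent of $u_3$, and hence of $u_2$. It
can be absorbed into $b$ by an integration in $u_1$.

If $N\ge2$, then $G$ is independent of $u$, and $b$ can be chosen so too.
If $N\ge3$, then $G$ is also independent of $u_1$. We then take
$b=b(x,u_2)$; the difference above is a function of $x$, which is absorbed
by a term $\gamma(x)u_2$. For $N=4$ the remaining condition is
$\ell_Gs=D(b_{22}s'')=0$, which gives the last entry of the table. Each
entry satisfies \eqref{G}, and this proves the converse.
\epf

For $N=1$ the inverse operator $F^{-1}DF^{-1}$ is local, and belongs to the
class of symplectic operators studied by Dorfman and Mokhov \cite{Do,Mo2}.

\section{Examples of higher order}\label{sex}

\emph{Order three.} Take $N=1$, $c^{11}=1$ and $b=-u_2^2/4$ in \eqref{exc}.
Then $F=u_3^{-1/2}$, and $v=u_3$ obeys the Harry Dym equation
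$v_t=D^3v^{-1/2}$. The same $b$ is allowed for $N=4$ with $s=x^2$. Since
$D^{-3}=\frac12x^2D^{-1}-xD^{-1}x+\frac12D^{-1}x^2$, we recover the pencil
$$u_3^{-1/2}D^{-1}u_3^{-1/2}+\lambda D^{-3}$$
of the potential Harry Dym equation. So the bounds $m\le3$ and $N\le4$ are
attained. For $N=2$, $c^{\alpha\beta}=\delta^{\alpha\beta}$ and
$b=u_2^2/2$ we obtain
$$P=D^{-1}+\frac{u_3}{\sqrt{1-u_3^2}}\,D^{-1}\frac{u_3}{\sqrt{1-u_3^2}}.$$

\emph{Order two.} This order does not occur for $n=1$, but it does for
$n=2$. Put $v=u_{xx}\in\mathbb R^2$ and $\phi=\sqrt{1+|v|^2}$, and let $R$
be the rotation by a right angle. The flow $F=Rv/\phi$ is a potential form
of the Wadati--Konno--Ichikawa equation \cite{WKI}. Consider
$$P^{ij}=\delta^{ij}D^{-1}-F^iD^{-1}F^j,\qquad Q=\phi^{-2}(I+vv^T)>0.$$
The three flows commute. We have $\ell_F=AD^2$ with $AQ=\phi^{-3}R$, so the
only nonzero $L_\alpha$ is
$$L=\phi^{-3}R\,D+Z,\qquad Z=-\phi^{-3}RQ^{-1}(2F_xF^T+FF_x^T).$$
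Every $2\times2$ matrix $Y$ satisfies $RY-(RY)^T=(\tr Y)R$. Since
$\det Q=\phi^{-2}$, it follows that
$$Z-Z^T=\tfrac32\,\phi^{-3}(D\log\det Q)\,R=(D\phi^{-3})\,R,$$
which is (b). The integrand in (c) is an alternating $3$-form on
$\mathbb R^2$, and so it vanishes. Hence $P$ is Poisson.

\emph{Arbitrarily high order.} Let the fields be $(u,v)$, fix $k\ge1$, and
put $z=u_{k+1}$. For $a,b=0,\dots,2k+2$ define $F_a$ and the invertible
symmetric matrix $c^{ab}$ by
$$F_a=D^k(z^{a+1}),\qquad \sum_{a,b}c^{ab}z^a\tilde z^b=(z-\tilde z)^{2k+2}.$$
We claim that
$$P=\begin{pmatrix}0&D^{-1}\\ D^{-1}&c^{ab}F_aD^{-1}F_b\end{pmatrix}$$
is Poisson. Its flows $(1,0)$, $(0,1)$, $(0,F_a)$ are independent and
commute, and $m=2k+1$. The only nonzero entry of $L_a$ is the lower
diagonal one, $(a+1)D^kz^aD^k$, so (b) holds. The coefficients in (c) are
constant combinations of the sums
$$\sum_{a,b}c^{ab}\,(a+1)\,D^j(z^a)\,D^k(z^{b+1}),\qquad j\le k.$$
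By the chain rule, each sum is a combination of partial derivatives of
$z\tilde z(z-\tilde z)^{2k+2}$ of order at most $2k+1$, evaluated at
$\tilde z=z$. These vanish, so (c) holds. For the same reason
$c^{ab}F_aF_b=0$, and $Q$ is the constant matrix of the hyperbolic plane.
Definiteness in Theorem \ref{tord} therefore cannot be weakened to
nondegeneracy.

Finally, replace the lower diagonal entry of $P$ by $u_5D^{-1}u_5$.
Conditions (a) and (b) still hold, but \eqref{T0} fails. Thus condition (c)
of Theorem \ref{tjac} does not follow from the other two.

\begin{thebibliography}{99}

\bibitem{BKM} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, \emph{Duality of
operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in
the non-diagonal case}, arXiv:2604.03195.

\bibitem{CLV} M. Casati, P. Lorenzoni, R. Vitolo, \emph{Three computational
approaches to weakly nonlocal Poisson brackets}, Stud. Appl. Math. 144
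(2020); arXiv:1903.08204.

\bibitem{DT} M. Dajczer, R. Tojeiro, \emph{Commuting Codazzi tensors and
the Ribaucour transformation for submanifolds}, Results Math. 44 (2003).

\bibitem{DSK} A. De Sole, V.G. Kac, \emph{Non-local Poisson structures and
applications to the theory of integrable systems}, Jpn. J. Math. 8 (2013);
arXiv:1302.0148.

\bibitem{Do} I. Dorfman, \emph{Dirac Structures and Integrability of
Nonlinear Evolution Equations}, Wiley, 1993.

\bibitem{DN} B.A. Dubrovin, S.P. Novikov, \emph{On Poisson brackets of
hydrodynamic type}, Soviet Math. Dokl. 30 (1984).

\bibitem{F} E.V. Ferapontov, \emph{Differential geometry of nonlocal
Hamiltonian operators of hydrodynamic type}, Funct. Anal. Appl. 25 (1991).

\bibitem{GLR} J. Gibbons, P. Lorenzoni, A. Raimondo, \emph{Purely nonlocal
Hamiltonian formalism for systems of hydrodynamic type}, J. Geom. Phys. 60
(2010); arXiv:0812.3317.

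\bibitem{LPG} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Hamiltonian
formalism for non-diagonalisable systems of hydrodynamic type},
arXiv:2505.06220.

\bibitem{Ma} A.Ya. Maltsev, \emph{The averaging of nonlocal Hamiltonian
structures in Whitham's method}, Int. J. Math. Math. Sci. 30 (2002).

\bibitem{MN} A.Ya. Maltsev, S.P. Novikov, \emph{On the local systems
Hamiltonian in the weakly nonlocal Poisson brackets}, Physica D 156 (2001);
arXiv:nlin/0006030.

\bibitem{Mo2} O.I. Mokhov, \emph{Symplectic and Poisson structures on loop
spaces of smooth manifolds, and integrable systems}, Russian Math. Surveys
53 (1998).

\bibitem{Mo} O.I. Mokhov, \emph{Nonlocal Hamiltonian operators of
hydrodynamic type with flat metrics, integrable hierarchies, and the
associativity equations}, Funct. Anal. Appl. 40 (2006);
arXiv:math/0406292.

\bibitem{P} M.V. Pavlov, \emph{New Hamiltonian formalism and Lagrangian
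representations for integrable hydrodynamic type systems},
arXiv:nlin/0608029.

\bibitem{So} V.V. Sokolov, \emph{On the Hamiltonian property of the
Krichever--Novikov equation}, Soviet Math. Dokl. 30 (1984).

\bibitem{T} S.P. Tsarev, \emph{The geometry of Hamiltonian systems of
hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37
(1991).

\bibitem{WKI} M. Wadati, K. Konno, Y.H. Ichikawa, \emph{New integrable
nonlinear evolution equations}, J. Phys. Soc. Japan 47 (1979).

\end{thebibliography}

\end{document}
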